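\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\newcommand{\dg}{\widehat{\deg}}
\newcommand{\hm}{\widehat{\mu}}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
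\newcommand{\fc}{\mathfrak c}

\begin{document}

\title{Semistability of Hermitian vector bundles\\ for norms of tensor product type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every lattice in a tensor product of two real vector spaces is stable for a suitable tensor product of Euclidean norms, and that the same holds over any ring of algebraic integers. This is a case of a general theorem: every orbit of a reductive group on the space of lattices contains a semistable lattice, provided that the group satisfies an inequality of dimensions. For the diagonal group this is a theorem of Solan. The proof minimizes the norm of the Harder--Narasimhan filtration and uses the fact that a lattice of rank $r$ imposes at most $r$ linear conditions on a deformation. The same method proves an arithmetic analogue of Lange's conjecture on extensions and a converse to the analogue of Mazur's inequality.
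\end{abstract}

\section{Introduction}

On a smooth projective curve in characteristic $0$ there are two classical ways of producing semistable vector bundles. One is the tensor product, which preserves semistability by the work of Narasimhan and Seshadri \cite{NS} and of Ramanan and Ramanathan \cite{RR}. The other is to take a well chosen member of a family. For instance, Lange \cite{La} conjectured, and Russo and Teixidor i Bigas \cite{RT} proved, that in genus at least $2$ a general extension of a general stable bundle by a general stable bundle of smaller slope is stable.

Let $K$ be a number field with ring of integers $\OK$. A Hermitian vector bundle $\overline E$ on $\Spec\OK$ is a finitely generated projective $\OK$-module $E$ with a Euclidean or Hermitian norm on $E_w:=E\otimes_{\OK}K_w$ for each Archimedean place $w$. We write $\dg(\overline E)$ for its Arakelov degree divided by $[K:\Q]$, and $\hm(\overline E)=\dg(\overline E)/\rk E$ for its slope. When $K=\Q$, the bundle is a Euclidean lattice and the degree is minus the logarithm of the covolume. A non-zero bundle $\overline E$ is \emph{semistable} (resp.\ \emph{stable}) if $\hm(\overline F)\le\hm(\overline E)$ (resp.\ $\hm(\overline F)<\hm(\overline E)$) for every submodule $F$ with $0<\rk F<\rk E$.

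In this setting the module and the norms are independent data. A tensor decomposition may therefore exist at an Archimedean place alone, as it does for an order in a central simple algebra split by $\R$. We ask whether tensor product norms still suffice to reach semistability, and more generally which families of norms always contain a semistable member. Here is what was known.

\begin{enumerate}[1)]
\item Suppose that the whole bundle is a tensor product. Bost conjectured that it is semistable when its factors are. Chen \cite{Ch} proved this up to an error on the maximal slope that is logarithmic in the ranks, and the error was reduced in \cite{An} and \cite{BC}. Chen and Yuan \cite{CY} have recently proved the conjecture. All these results require the decomposition to be defined over $K$.
\item Let $K=\Q$. Shapira and Weiss \cite{SW} proved that the closure of every orbit of the diagonal group contains a semistable lattice, and Solan \cite{So} proved that the orbit itself does. (These authors say ``stable'' for semistable.) Their proofs rest on topological covering theorems, in the line of McMullen's work \cite{Mc} on Minkowski's conjecture.
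\item Let $K=\Q$ and $a,b\ge2$. By Ratner's theorem \cite{Ra}, an orbit of $\SL_a(\R)\times\SL_b(\R)$ on the lattices of covolume one in $\R^a\otimes\R^b$ is dense or closed. A dense orbit contains stable lattices. This says nothing about a given closed orbit, such as that of an order in a central simple algebra.
\end{enumerate}

Throughout the article, $\overline E$ is a Hermitian vector bundle of rank $r\ge1$ on $\Spec\OK$, $v$ is one fixed Archimedean place, and $V=E_v$. We say that a norm on $V$ \emph{makes $\overline E$ semistable} (resp.\ \emph{stable}) if the bundle obtained by putting this norm at $v$, and keeping the others, is semistable (resp.\ stable). Multiplying the norm by a constant does not affect this property. Our first result is the following.

\begin{theorem}\label{Thm:tensor}
Let $V\cong U_1\otimes_{K_v}U_2$ be an arbitrary $K_v$-linear isomorphism, where $U_1$ and $U_2$ have dimension at least $2$. There exist Euclidean or Hermitian norms on $U_1$ and $U_2$ whose tensor product makes $\overline E$ stable.
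\end{theorem}

We deduce it from a criterion which applies to all reductive groups. Let $\fh$ be a real Lie subalgebra of $\End_{K_v}(V)$ that is stable under taking adjoints. Let $\fp$ be the real vector space of its self-adjoint elements and $H$ be the group generated by $\exp(\fh)$. For a semisimple ideal $\fs$ of $\fh$, possibly zero, let $\ell(\fs)$ be the length of $V$ as a $K_v$-linear representation of $\fs$. Thus $\ell(0)=r$.

\begin{theorem}\label{Thm:orbit}
Assume that
\begin{equation}\label{Equ:D}
\dim\fp-\dim(\fp\cap\fs)\ge\ell(\fs)\qquad\text{for every semisimple ideal $\fs$ of $\fh$.}
\end{equation}
Then there exists $h\in H$ such that the norm $x\mapsto\|hx\|$ makes $\overline E$ semistable. If the inequality is strict whenever $\ell(\fs)>1$, then $h$ can be chosen so that this norm makes $\overline E$ stable.
\end{theorem}

If $\fh$ is the sum of $\R\Id$ and a simple algebra acting irreducibly, then \eqref{Equ:D} only says that the symmetric space of the simple algebra has dimension at least $r-1$. This bound cannot be lowered to $r-2$ (Remark \ref{Rem:sharp}). Here are some other cases of the theorem. For $K=\Q$ the first one is Solan's theorem, of which we obtain a proof without topology.

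\begin{corollary}\label{Cor:cases}\leavevmode
\begin{enumerate}[1)]
\item Every basis of $V$ is orthogonal for some norm which makes $\overline E$ semistable.
\item If $v$ is real, every non-degenerate indefinite quadratic form on $V$ has a Hermite majorant which makes $\overline E$ semistable.
\item If $v$ is real, every symplectic form $\omega$ on $V$ has a compatible complex structure $J$ such that $x\mapsto\omega(x,Jx)^{1/2}$ makes $\overline E$ stable.
\item Let $\overline E_1,\dots,\overline E_s$ be bundles of rank $r\ge2$ whose fibres at $v$ are identified, in any way, with one space $U$. If $s\le r/2+1$, or if $v$ is complex and $s\le r+1$, then a single norm on $U$ makes all of them semistable.
\end{enumerate}
\end{corollary}

The method also settles the existence of semistable extensions. Let $P_{\overline E}:[0,r]\to\R$ be the Harder--Narasimhan polygon of $\overline E$. An \emph{iterated extension} of $\overline G_1,\dots,\overline G_n$ is a bundle $\overline E$ with saturated submodules $0=E_0\subset\dots\subset E_n=E$ such that $\overline E_i/\overline E_{i-1}$ is isometric to $\overline G_i$. For $n=2$ these are the admissible extensions studied by Bost and K\"unnemann \cite{BK}.

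\begin{theorem}\label{Thm:Lange}
Let $\overline G_1,\dots,\overline G_n$ be non-zero Hermitian vector bundles. Let $P$ be the function whose graph is obtained by placing their polygons end to end, in this order. There exists an iterated extension of $\overline G_1,\dots,\overline G_n$ whose polygon is the least concave majorant of $P$, and the polygon of every other one lies on or above it. In particular, if the $\overline G_i$ are semistable and $\hm(\overline G_1)\le\dots\le\hm(\overline G_n)$, there exists a semistable iterated extension.
\end{theorem}

In contrast with Lange's conjecture, the $\overline G_i$ need not be general. On the other hand, a stable extension may fail to exist (Remark \ref{Rem:Lange}). The last result is an Archimedean analogue of the theorem of Fontaine and Rapoport \cite{FR} on the existence of admissible filtrations. Put $\varepsilon=[K_v:\R]/[K:\Q]$.

\begin{theorem}\label{Thm:Mazur}
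Let $\lambda_1\ge\dots\ge\lambda_r$ be real numbers with sum $0$. There exists $g\in\GL(V)$ with singular values $e^{\lambda_1},\dots,e^{\lambda_r}$ such that $x\mapsto\|gx\|$ makes $\overline E$ semistable if and only if
\begin{equation}\label{Equ:Mazur}
P_{\overline E}(k)\le k\,\hm(\overline E)+\varepsilon(\lambda_1+\dots+\lambda_k)\qquad(1\le k\le r).
\end{equation}
\end{theorem}

These are existence theorems, and we obtain no effective bound for $h$. We do not claim that \eqref{Equ:D} is necessary for every group. The proofs do not use the theorem of Chen and Yuan and do not strengthen it. In particular, they leave open whether the exterior powers of a semistable bundle are semistable.

The idea of measuring instability by the Euclidean norm of the vector of slopes goes back to Kempf \cite{Ke}, Atiyah and Bott \cite{AB} and Kirwan \cite{Ki}. We minimize this norm on the closure of an orbit. At a minimum, the submodules lying on the polygon may be numerous, but their fibres at $v$ are all sums of pieces of a single orthogonal decomposition of $V$. They therefore impose at most $r$ linear conditions on a deformation. By concavity of the degree, at a suitable minimum any deformation satisfying these conditions preserves the decomposition. The inequality \eqref{Equ:D} then forces the conditions to be independent, and the implicit function theorem gives a semistable point in the orbit itself.

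Section \ref{Sec:prelim} contains the notation and the facts on polygons that we need. In Section \ref{Sec:variation} we compute how the degree varies with the norm. Section \ref{Sec:minimal} studies the minima on an orbit closure, and Section \ref{Sec:Lie} proves the independence of the linear conditions. Theorems \ref{Thm:Lange} and \ref{Thm:Mazur} are proved in Section \ref{Sec:compact}. The last section proves Theorems \ref{Thm:tensor} and \ref{Thm:orbit} and their corollary.

\section{Notation and preliminary results}\label{Sec:prelim}

Submodules carry the induced norms and torsion-free quotients carry the quotient norms. With these conventions the degree is additive in short exact sequences, and saturating a submodule does not decrease its degree.

The polygon $P_{\overline E}$ is the least concave function on $[0,r]$ such that $P_{\overline E}(\rk F)\ge\dg(\overline F)$ for all submodules $F$. It goes from $(0,0)$ to $(r,\dg(\overline E))$, and it is linear exactly when $\overline E$ is semistable. We use two facts from the theory of Stuhler \cite{St} and Grayson \cite{Gr}. First, only finitely many saturated submodules have degree larger than a given number. Second, the vertices of $P_{\overline E}$ come from a flag of saturated submodules, the Harder--Narasimhan flag, whose subquotients are semistable with strictly decreasing slopes.

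By refining this flag we get saturated submodules $0=F_0\subsetneq\dots\subsetneq F_m=E$ whose subquotients are \emph{stable}, with slopes $\nu_1\ge\dots\ge\nu_m$. We call this a \emph{Jordan--H\"older flag}. Let $V_j$ be the orthogonal complement of $F_{j-1,v}$ in $F_{j,v}$ and $\pi_j$ be the orthogonal projector of $V$ onto $V_j$. Thus $V=V_1\oplus\dots\oplus V_m$.

A saturated submodule $F$ is called \emph{tight} if $\dg(\overline F)=P_{\overline E}(\rk F)$. The tight submodules are finite in number and include the members of every Jordan--H\"older flag. The \emph{instability} of $\overline E$ is
\[\iota(\overline E):=\sum_{i=1}^r\big(P_{\overline E}(i)-P_{\overline E}(i-1)\big)^2 .\]
It vanishes if and only if $\overline E$ is semistable of degree $0$.

\begin{lemma}\label{Lem:major}
Let $P\le Q$ be concave functions on $\{0,\dots,r\}$ which agree at $0$ and at $r$. Put $p_i=P(i)-P(i-1)$ and $q_i=Q(i)-Q(i-1)$. Then $\sum p_i^2\le\sum q_i^2$, with equality only if $P=Q$.
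\end{lemma}
\begin{proof}
Summation by parts gives
\[\sum_{i=1}^r q_i^2-\sum_{i=1}^r p_i^2=\sum_{i=1}^r(q_i-p_i)^2+2\sum_{i=1}^{r-1}(p_i-p_{i+1})\big(Q(i)-P(i)\big),\]
and every term on the right is non-negative.
\end{proof}

\begin{proposition}\label{Pro:flag}
Let $0=F_0\subsetneq\dots\subsetneq F_m=E$ be a flag of saturated submodules whose subquotients are semistable, of ranks $r_j$ and slopes $\nu_j$ in any order.
\begin{enumerate}[1)]
\item We have $\iota(\overline E)\le\sum_jr_j\nu_j^2$, with equality for a Jordan--H\"older flag.
\item If the flag is a Jordan--H\"older flag and $F$ is tight, then $F_v$ is the sum of some of the spaces $V_j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Q$ be the concave function with $Q(0)=0$ whose slopes are the $\nu_j$, counted $r_j$ times and sorted. Let $F$ be a submodule. Equip $N_j=(F\cap F_j)/(F\cap F_{j-1})$ with the quotient norms coming from $F\cap F_j$. The map $N_j\to F_j/F_{j-1}$ is injective and has norm at most $1$ at every Archimedean place. Hence
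\begin{equation}\label{Equ:graded}
\dg(\overline F)=\sum_{j}\dg(\overline N_j)\le\sum_j\nu_j\rk N_j\le Q(\rk F).
\end{equation}
So $P_{\overline E}\le Q$, and Lemma \ref{Lem:major} gives the inequality in 1). For a Jordan--H\"older flag we have $P_{\overline E}=Q$.

In the situation of 2), equality holds throughout \eqref{Equ:graded}. If $N_j\ne0$, then $\hm(\overline N_j)=\nu_j$. The image of $N_j$ in the stable bundle $\overline F_j/\overline F_{j-1}$ has slope at least $\nu_j$. So it has rank $r_j$ and the same degree as $\overline N_j$. The map $N_{j,v}\to F_{j,v}/F_{j-1,v}$ is then a bijection of norm at most $1$ which preserves volumes, hence an isometry. This means that the orthogonal complement of $(F\cap F_{j-1})_v$ in $(F\cap F_j)_v$ is orthogonal to all of $F_{j-1,v}$. Having dimension $r_j$, it equals $V_j$. Therefore $F_v$ is the sum of those $V_j$ for which $N_j\neq0$.
\end{proof}

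It will be convenient to keep the norms fixed and to move the module. Put
\[E_\R=E\otimes_\Z\R=\bigoplus_{w\mid\infty}E_w,\qquad G=\prod_{w\mid\infty}\GL(E_w),\]
and regard $\GL(V)$ as a subgroup of $G$. By a \emph{lattice} we mean a discrete cocompact $\OK$-submodule $\Lambda$ of $E_\R$. Its fibre at $w$ is $E_w$, so it is a Hermitian vector bundle; from now on we omit the bars on lattices and their submodules. For $g\in G$, the lattice $g\Lambda$ is isometric to the module $\Lambda$ with the norms $x\mapsto\|g_wx\|$. For every submodule $F$ of $\Lambda$,
\begin{equation}\label{Equ:Lip}
\big|\dg(gF)-\dg(F)\big|\le r\max_w\log\max\big(\|g_w\|,\|g_w^{-1}\|\big).
\end{equation}
In particular, $g\mapsto\iota(g\Lambda)$ is continuous.

\begin{lemma}\label{Lem:open}
Let $\Lambda$ be a lattice with a Jordan--H\"older flag $(F_j)$. For all $g$ in a neighbourhood of $1$ in $G$:
\begin{enumerate}[1)]
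\item $\dg(gF)<P_\Lambda(\rk F)$ for every saturated submodule $F$ of $\Lambda$ which is not tight;
\item the bundles $gF_j/gF_{j-1}$ are stable.
\end{enumerate}
\end{lemma}
\begin{proof}
By finiteness there is $\eta>0$ such that $\dg(F)\le P_\Lambda(\rk F)-\eta$ for all saturated $F$ that are not tight. So 1) follows from \eqref{Equ:Lip}. As $g\to1$, the norms of $gF_j/gF_{j-1}$, transported to $F_j/F_{j-1}$, tend to the original ones. A stable bundle has no tight submodule other than $0$ and itself, so the same argument gives 2).
\end{proof}

\begin{lemma}\label{Lem:Mahler}
Let $(\Lambda_i)$ be a sequence of lattices with bounded instability. After passing to a subsequence, there are a lattice $\Lambda$ and elements $\gamma_i\in G$ tending to $1$ such that $\Lambda_i=\gamma_i\Lambda$.
\end{lemma}
\begin{proof}
The degrees and the maximal slopes of the $\Lambda_i$ are bounded. Their covolumes in $E_\R$ therefore lie in a compact subset of $(0,\infty)$. For non-zero $x\in\Lambda_i$ we have $\dg(\OK x)\ge-\log\max_w\|x\|_w$, so the non-zero vectors of the $\Lambda_i$ avoid a fixed neighbourhood of $0$. By Mahler's compactness theorem, a subsequence has the form $\gamma_i\Lambda$, where $\Lambda$ is a $\Z$-lattice and the $\gamma_i$ are $\R$-linear automorphisms tending to $1$.

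For $a\in\OK$, the maps $\gamma_i^{-1}a\gamma_i$ lie in the discrete set $\End_\Z(\Lambda)$ and tend to $a$, so they equal $a$ for large $i$. Letting $a$ run over a $\Z$-basis of $\OK$, we see that $\Lambda$ is an $\OK$-module and that $\gamma_i\in G$ for large $i$.
\end{proof}

\section{Variation of the Arakelov degree}\label{Sec:variation}

Traces and determinants are taken over $K_v$, and $\|T\|_2^2=\tr(T^*T)$. Let $F$ be a submodule of a lattice and $p$ be the orthogonal projector of $V$ onto $F_v$. By the definition of the degree, for $g\in\GL(V)$,
\begin{equation}\label{Equ:deg}
\dg(gF)=\dg(F)-\frac\varepsilon2\log\det\big(pg^*g|_{F_v}\big).
\end{equation}
The analogous formula holds at the other places, so $\dg(gF)$ is a smooth function of $g\in G$.

\begin{lemma}\label{Lem:variation}
Let $Z\in\End_{K_v}(V)$ and $d(t)=\dg(e^{tZ}F)$. Then $d'(0)=-\varepsilon\re\tr(pZ)$. If $Z$ is self-adjoint, then $d$ is concave on $\R$ and
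\[d''(0)=-2\varepsilon\|(1-p)Zp\|_2^2 .\]
In this case $d''(0)=0$ if and only if $Z$ commutes with $p$.
\end{lemma}
\begin{proof}
The first derivative is read off from \eqref{Equ:deg}. If $Z=Z^*$, then
\[\log\det\big(pe^{2tZ}|_{F_v}\big)=2t\tr(pZ)+2t^2\big(\tr(pZ^2)-\tr(pZpZ)\big)+O(t^3),\]
and $\tr(pZ^2)-\tr(pZpZ)=\|(1-p)Zp\|_2^2$. Applying this to $e^{tZ}F$ in place of $F$ gives $d''(t)\le0$ for every $t$.
\end{proof}

Let $\Lambda$ be a lattice with a Jordan--H\"older flag. Its \emph{slope operator} is the self-adjoint endomorphism $A=\sum_j\nu_j\pi_j$ of $V$. The fibres at $v$ of the terms of the Harder--Narasimhan flag are the sums of the eigenspaces of $A$ with eigenvalue at least a given number.

\begin{proposition}\label{Pro:second}
Let $Z\in\End_{K_v}(V)$, and suppose that $t\mapsto\iota(e^{tZ}\Lambda)$ has a local minimum at $0$.
\begin{enumerate}[1)]
\item We have $\re\tr(AZ)=0$.
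\item Let $x,y$ be unit eigenvectors of $A$, the eigenvalue of $x$ being strictly larger than that of $y$. Suppose that $Zx=\alpha y$ and $Zy=\beta x$ with $\alpha,\beta\in\R$, and that $Z$ vanishes on $\{x,y\}^\perp$. Then $\alpha^2+\alpha\beta\le0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\nu_j(t)$ be the slope of $e^{tZ}F_j/e^{tZ}F_{j-1}$ and put $f(t)=\sum_jr_j\nu_j(t)^2$. By Lemma \ref{Lem:open} and Proposition \ref{Pro:flag}, we have $f(t)\ge\iota(e^{tZ}\Lambda)$ for small $t$, with equality at $0$. So the smooth function $f$ has a local minimum at $0$. By Lemma \ref{Lem:variation}, $r_j\nu_j'(0)=-\varepsilon\re\tr(\pi_jZ)$. Hence $f'(0)=-2\varepsilon\re\tr(AZ)$, which proves 1).

In the situation of 2), each $V_j$ is orthogonal to at least one of $x$ and $y$. So $\tr(\pi_jZ)=0$ and $\nu_j(t)=\nu_j+O(t^2)$. Put $\delta_j(t)=\dg(e^{tZ}F_j)-\dg(F_j)$. Since $\tr Z=0$ we have $\delta_m=0$, and summation by parts gives
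\[f(t)-f(0)=2\sum_{j=1}^{m-1}(\nu_j-\nu_{j+1})\,\delta_j(t)+O(t^4).\]
Consider an index $j$ with $\nu_j>\nu_{j+1}$. If $F_{j,v}$ contains both $x$ and $y$, or is orthogonal to both, then $\delta_j=0$. Otherwise it contains $x$ and is orthogonal to $y$, and
\[\delta_j(t)=-\varepsilon\log\|e^{tZ}x\|=-\frac\varepsilon2(\alpha^2+\alpha\beta)\,t^2+O(t^3).\]
This last case occurs for at least one $j$. As $f$ has a local minimum at $0$, we get $\alpha^2+\alpha\beta\le0$.
\end{proof}

\section{Lattices of minimal instability in an orbit closure}\label{Sec:minimal}

Let $\fh$, $\fp$ and $H$ be as in the introduction. We do not assume \eqref{Equ:D} in this section. Let $\Omega$ be the closure of the orbit $HE$, that is, the set of lattices $\Lambda$ such that $\gamma_i\Lambda\in HE$ for some sequence $\gamma_i\to1$ in $G$. The set $\Omega$ is stable under $H$.

\begin{proposition}\label{Pro:extremal}
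There exists a lattice $\Lambda\in\Omega$ which minimizes $\iota$ on $\Omega$ and has the following property. Let $\pi_1,\dots,\pi_m$ be the projectors attached to a Jordan--H\"older flag of $\Lambda$. If $B\in\fp$ satisfies $\tr(\pi_jB)=0$ for all $j$, then $B$ commutes with every $\pi_j$.
\end{proposition}
\begin{proof}
By continuity, $\iota$ has the same infimum on $\Omega$ as on $HE$. By Lemma \ref{Lem:Mahler}, this infimum is attained on $\Omega$. Among the lattices which attain it, choose $\Lambda$ with the smallest number of tight submodules.

Let $B$ be as in the statement and put $\Lambda_t=e^{tB}\Lambda\in\Omega$. Since $\tr B=0$, the degree of $\Lambda_t$ is constant. Let $F$ be a tight submodule of $\Lambda$. By Proposition \ref{Pro:flag}, the orthogonal projector onto $F_v$ is a sum of some of the $\pi_j$. By Lemma \ref{Lem:variation}, the concave function $t\mapsto\dg(e^{tB}F)$ has derivative $0$ at $0$. Hence
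\[\dg(e^{tB}F)\le\dg(F)=P_\Lambda(\rk F)\qquad\text{for all }t.\]
For the saturated submodules which are not tight, Lemma \ref{Lem:open} gives $\dg(e^{tB}F)<P_\Lambda(\rk F)$ for all $t$ in a neighbourhood $I$ of $0$ independent of $F$.

Thus $P_{\Lambda_t}\le P_\Lambda$ for $t\in I$. As $\iota(\Lambda)$ is minimal, Lemma \ref{Lem:major} shows that $P_{\Lambda_t}=P_\Lambda$. So $\Lambda_t$ also minimizes $\iota$, and each of its tight submodules is $e^{tB}F$ for some tight submodule $F$ of $\Lambda$. By the choice of $\Lambda$, every such $e^{tB}F$ must be tight. In particular, for each member $F_j$ of the Jordan--H\"older flag, $\dg(e^{tB}F_j)$ is constant on $I$. By Lemma \ref{Lem:variation}, $B$ commutes with $\pi_1+\dots+\pi_j$ for every $j$.
\end{proof}

\section{A criterion of surjectivity}\label{Sec:Lie}

Being stable under adjoints, the Lie algebra $\fh$ is reductive. We write $\fh=\fz\oplus\fh_1\oplus\dots\oplus\fh_n$, where $\fz$ is the centre and the $\fh_i$ are the simple ideals. Each summand is stable under adjoints. This is clear for $\fz$. For $\fh_i$, note that $\fh_i^*$ is a simple ideal which is not orthogonal to $\fh_i$ for the invariant form $\re\tr(XY)$, whereas two distinct simple ideals are orthogonal for any invariant form. The semisimple ideals of $\fh$ are the sums of some of the $\fh_i$.

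\begin{proposition}\label{Pro:onto}
Let $V=V_1\oplus\dots\oplus V_m$ be an orthogonal decomposition into non-zero subspaces, with projectors $\pi_j$. Define
\[\tau:\fp\longrightarrow\R^m,\qquad B\longmapsto\big(\tr(\pi_jB)\big)_{1\le j\le m}.\]
Suppose that every element of $\ker\tau$ commutes with every $\pi_j$. If \eqref{Equ:D} holds, then $\tau$ is surjective. If moreover \eqref{Equ:D} is strict whenever $\ell(\fs)>1$, then $m=1$.
\end{proposition}
\begin{proof}
Let $N=\ker\tau$, and let $\fc$ be the subalgebra of elements of $\fh$ which commute with all the $\pi_j$. By hypothesis $N\subset\fc$. Let $\fs$ be the sum of the simple ideals of $\fh$ contained in $\fc$.

1) We first show that $N\subset\fz\oplus\fs$. Let $B\in N$ have a non-zero component in $\fh_i$. The endomorphism $\ad B$ of $\fh_i$ is then non-zero. It is self-adjoint for the scalar product $\re\tr(XY^*)$, hence diagonalizable over $\R$. Let $Z\in\fh_i$ satisfy $[B,Z]=\lambda Z$ with $\lambda\ne0$. Since $B$ commutes with $\pi_j$,
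\[\tr(\pi_jZ)=\lambda^{-1}\tr\big(\pi_j[B,Z]\big)=0 .\]
Hence $Z+Z^*$ belongs to $N$, and so to $\fc$. Then $[B,Z+Z^*]=\lambda(Z-Z^*)$ also belongs to $\fc$, and therefore $Z\in\fc$. This proves that $[B,\fh_i]\subset\fc$.

The subalgebra generated by $[B,\fh_i]$ is normalized by $[B,\fh_i]$ and by the kernel of $\ad B$ in $\fh_i$. These two spaces span $\fh_i$, so the subalgebra is a non-zero ideal of $\fh_i$. It follows that $\fh_i\subset\fc$, as required.

2) The algebra $\fs=[\fs,\fs]$ preserves each $V_j$, so its elements have trace zero on $V_j$. Thus $\fp\cap\fs\subset N$. Together with 1), this gives
\[N=(\fp\cap\fs)\oplus N_0,\qquad N_0:=N\cap\fz .\]
The elements of $N_0$ are self-adjoint and commute with one another, with $\fs$ and with the $\pi_j$. We may therefore split each $V_j$ into irreducible representations of $\fs$ on which $N_0$ acts by real scalars. There are $\ell(\fs)$ summands in all, so $m\le\ell(\fs)$. The scalars define an embedding $N_0\to\R^{\ell(\fs)}$. Its image satisfies the $m$ equations $\tr(\pi_jB)=0$, which are independent because they involve disjoint non-empty sets of coordinates. Hence $\dim N_0\le\ell(\fs)-m$, and
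\[m\ \ge\ \dim\tau(\fp)\ =\ \dim\fp-\dim N\ \ge\ m+\big(\dim\fp-\dim(\fp\cap\fs)-\ell(\fs)\big).\]
By \eqref{Equ:D}, the map $\tau$ is surjective, and equality holds in \eqref{Equ:D} for this ideal $\fs$. Under the additional hypothesis we get $\ell(\fs)=1$, whence $m=1$.
\end{proof}

\section{Extensions and prescribed singular values}\label{Sec:compact}

The two families of this section are compact, and Proposition \ref{Pro:second} is enough to identify the minimum of the instability.

\begin{proof}[Proof of Theorem \ref{Thm:Lange}]
In any iterated extension, the preimages in $E_i$ of the terms of the Harder--Narasimhan flag of $\overline G_i$ realize the vertices of $P$. The polygon of the extension, being concave, lies on or above the least concave majorant $\widetilde P$ of $P$.

Now take for $\overline E$ the orthogonal direct sum of the $\overline G_i$. Let $\mathcal U\subset G$ be the group of all $u$ such that $u-1$ maps $G_{i,\R}$ into $\bigoplus_{i'<i}G_{i',\R}$ for each $i$. For $u\in\mathcal U$, the lattice $uE$ is an iterated extension of the $\overline G_i$, with flag $E_i=u(G_1\oplus\dots\oplus G_i)$. The stabilizer of $E$ in $\mathcal U$ is cocompact, because the tori $\Hom_{\OK}(G_i,G_{i'})\otimes_\Z(\R/\Z)$ are compact. So $\iota$ attains its minimum on $\mathcal UE$, at a lattice $\Lambda$. Let $A$ be the slope operator of $\Lambda$ and put $W_i=G_{i,v}$.

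Let $i'<i$, and let $x\in W_i$ and $y\in W_{i'}$ be unit vectors. Define $Z$ by $Zx=y$ and $Z=0$ on $x^\perp$. Then $e^{tZ}\in\mathcal U$. Part 1) of Proposition \ref{Pro:second} gives $\re\langle Ay,x\rangle=0$ for all such $x$ and $y$. Hence $A$ preserves each $W_i$. Part 2), with $\alpha=1$ and $\beta=0$, now shows that no eigenvalue of $A$ on $W_i$ exceeds an eigenvalue of $A$ on $W_{i'}$.

Let $F$ be a non-zero term of the Harder--Narasimhan flag of $\Lambda$, and let $i$ be the largest index such that $F_v\cap W_i\ne0$. By what we have just shown,
\[W_1\oplus\dots\oplus W_{i-1}\subset F_v\subset W_1\oplus\dots\oplus W_i .\]
Inclusions between saturated submodules can be tested at $v$, so $E_{i-1}\subset F\subset E_i$. Therefore
\[\dg(F)\le\dg(E_{i-1})+P_{\overline G_i}(\rk F-\rk E_{i-1})=P(\rk F).\]
All vertices of $P_\Lambda$ thus lie on or below $\widetilde P$, and we conclude that $P_\Lambda=\widetilde P$. Under the last hypothesis of the theorem $P$ is convex, so $\widetilde P$ is linear.
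\end{proof}

\begin{remark}\label{Rem:Lange}
Take $K=\Q$, and let $\overline G_1$ and $\overline G_2$ be generated by vectors of lengths $\sqrt2$ and $1/\sqrt2$. They are stable, and $\hm(\overline G_1)<\hm(\overline G_2)$. An extension has covolume $1$ and a basis $(\sqrt2,0)$, $(\sqrt2\,s,1/\sqrt2)$ with $|s|\le1/2$. The second vector has length less than $1$ unless $|s|=1/2$, in which case the lattice is isometric to $\Z^2$. So there is only one semistable extension, and it is not stable.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Thm:Mazur}]
Let $g$ have the given singular values. Then $\hm(gE)=\hm(E)$. For a submodule $F$ of rank $k$, formula \eqref{Equ:deg} gives $\dg(F)\le\dg(gF)+\varepsilon(\lambda_1+\dots+\lambda_k)$. If $gE$ is semistable, $\dg(F)$ is therefore at most the right-hand side of \eqref{Equ:Mazur}. That expression is concave in $k$, so \eqref{Equ:Mazur} holds.

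Conversely, assume \eqref{Equ:Mazur}. Fix a self-adjoint endomorphism $B$ of $V$ with eigenvalues $\lambda_i$. Choose an isometry $\kappa$ of $V$ for which $\Lambda=e^B\kappa E$ has minimal instability, and let $A$ be the slope operator of $\Lambda$. If $Y$ is skew-adjoint and $Z=e^BYe^{-B}$, then $e^{tZ}\Lambda=e^Be^{tY}\kappa E$, so Proposition \ref{Pro:second} applies to $Z$. By part 1), $\re\tr(e^{-B}Ae^BY)=0$ for all such $Y$. This says that $e^{-B}Ae^B$ is self-adjoint. So $A$ commutes with $e^{2B}$, and hence with $B$.

Take an orthonormal basis of common eigenvectors, and write $a(x)$ and $b(x)$ for the eigenvalues of $A$ and $B$ on a basis vector $x$. Suppose that $a(x)>a(y)$. Let $Y$ send $x$ to $y$, $y$ to $-x$, and the other basis vectors to $0$. Then $Z$ is as in part 2), with $\alpha=e^{b(y)-b(x)}$ and $\beta=-1/\alpha$. We obtain $\alpha^2\le1$, that is, $b(x)\ge b(y)$.

Consequently, if $F$ is a term of rank $k$ of the Harder--Narasimhan flag of $\Lambda$, then $B$ preserves $F_v$ and has eigenvalues $\lambda_1,\dots,\lambda_k$ on it. The submodule $F'=\kappa^{-1}e^{-B}F$ of $E$ satisfies
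\[\dg(F)=\dg(F')-\varepsilon(\lambda_1+\dots+\lambda_k)\le k\,\hm(E)=k\,\hm(\Lambda)\]
by \eqref{Equ:Mazur}. Hence $\Lambda$ is semistable.
\end{proof}

\section{Proof of Theorems \ref{Thm:tensor} and \ref{Thm:orbit}}

\begin{proof}[Proof of Theorem \ref{Thm:orbit}]
Let $\Lambda\in\Omega$ be given by Proposition \ref{Pro:extremal}. Let $(F_j)_{0\le j\le m}$ be a Jordan--H\"older flag of $\Lambda$, with subquotients of ranks $r_j$. Consider the smooth map
\[\psi:\fp\times G\longrightarrow\R^m,\qquad\psi_j(B,\gamma)=\dg\big(e^B\gamma F_j\big)-\dg\big(e^B\gamma F_{j-1}\big).\]
By Lemma \ref{Lem:open} and Proposition \ref{Pro:flag}, for $(B,\gamma)$ near $(0,1)$ we have
\begin{equation}\label{Equ:upper}
\iota(e^B\gamma\Lambda)\le\sum_{j=1}^m\psi_j(B,\gamma)^2/r_j,
\end{equation}
with equality at $(0,1)$. By Lemma \ref{Lem:variation}, the partial differential of $\psi$ with respect to $B$ at $(0,1)$ is $-\varepsilon\tau$. It is surjective by Propositions \ref{Pro:extremal} and \ref{Pro:onto}.

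For small $s>0$ there is thus a small $B\in\fp$ with $\psi(B,1)=(1-s)\psi(0,1)$. Then $e^B\Lambda\in\Omega$, and $\iota(e^B\Lambda)\le(1-s)^2\iota(\Lambda)$ by \eqref{Equ:upper}. Since $\iota(\Lambda)$ is minimal, it is zero. So $\psi(0,1)=0$.

By the definition of $\Omega$, there are $\gamma_i\to1$ such that $\gamma_i\Lambda\in HE$. The implicit function theorem provides, for large $i$, elements $B_i\in\fp$ tending to $0$ such that $\psi(B_i,\gamma_i)=0$. The lattice $e^{B_i}\gamma_i\Lambda$ belongs to $HE$, and it is semistable by \eqref{Equ:upper}. Under the additional hypothesis, Proposition \ref{Pro:onto} gives $m=1$, and this lattice is stable by Lemma \ref{Lem:open}.
\end{proof}

For an integer $a\ge1$, let $c(a)$ be the real dimension of the space of self-adjoint endomorphisms of $K_v^a$. It equals $a(a+1)/2$ if $v$ is real and $a^2$ if $v$ is complex.

\begin{proof}[Proof of Theorem \ref{Thm:tensor}]
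Consider more generally an isomorphism $V\cong U_1\otimes\dots\otimes U_n$ with $a_i=\dim U_i\ge2$. Replace the norm of $V$ by any tensor product norm, and take
\[\fh=\R\Id\oplus\,\mathfrak{sl}(U_1)\oplus\dots\oplus\mathfrak{sl}(U_n).\]
For $h\in H$, the norm $x\mapsto\|hx\|$ is again a tensor product norm. The semisimple ideals of $\fh$ are the $\fs_T=\bigoplus_{i\notin T}\mathfrak{sl}(U_i)$, where $T\subset\{1,\dots,n\}$. Since $\fs_T$ acts irreducibly on $\bigotimes_{i\notin T}U_i$, condition \eqref{Equ:D} reads
\begin{equation}\label{Equ:T}
1+\sum_{i\in T}\big(c(a_i)-1\big)\ge\prod_{i\in T}a_i .
\end{equation}
For $T=\emptyset$ both sides equal $1$. If $T$ has one element, the inequality is strict because $c(a)>a$ for $a\ge2$. If $T$ has two elements, it is strict because
\[c(a)+c(b)-1-ab\ \ge\ \tfrac12\big((a-b)^2+a+b-2\big)>0\qquad(a,b\ge2).\]
For $n=2$ there is no other case, and Theorem \ref{Thm:orbit} applies.
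\end{proof}

Inequality \eqref{Equ:T} also covers some products of three factors. For example, at a complex place it is strict for $(a_1,a_2,a_3)=(2,a,b)$, since $2+a^2+b^2>2ab$.

\begin{proof}[Proof of Corollary \ref{Cor:cases}]
In each case we first replace the norm at $v$ by any norm of the required kind. The norms $x\mapsto\|hx\|$ are then of the same kind, up to constant factors.

1) Take for $\fh$ the real diagonal matrices. Its only semisimple ideal is $0$, and $\dim\fp=r$.

2) Let $q$ be the form and $(a,b)$ be its signature. A Hermite majorant is obtained from a $q$-orthogonal decomposition of $V$ into a positive and a negative subspace by changing the sign of $q$ on the latter. Take $\fh=\R\Id\oplus\mathfrak{so}(q)$. Then $\dim\fp=ab+1\ge a+b$, which is \eqref{Equ:D} for $\fs=0$. If $(a,b)=(1,1)$ there is no other semisimple ideal. Otherwise $\mathfrak{so}(q)$ is semisimple and acts irreducibly, so \eqref{Equ:D} holds for $\fs=\mathfrak{so}(q)$. This algebra is simple unless $(a,b)=(2,2)$. In that case \eqref{Equ:D} reads $3\ge2$ for each of the two simple ideals.

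3) Write $r=2a$ and take $\fh=\R\Id\oplus\mathfrak{sp}(\omega)$. The simple algebra $\mathfrak{sp}(\omega)$ acts irreducibly, and $\dim\fp=a(a+1)+1>2a$.

4) Let $\overline E$ be the orthogonal direct sum of the $\overline E_i$, so that $V=U^s$. Take $\fh=\R^s\oplus\mathfrak{sl}(U)$, where $\R^s$ acts by scalars on the summands and $\mathfrak{sl}(U)$ acts diagonally. For $\fs=\mathfrak{sl}(U)$, both sides of \eqref{Equ:D} equal $s$. For $\fs=0$, the condition is $s+c(r)-1\ge sr$, which is the stated bound on $s$. It remains to note that the summands of a semistable orthogonal direct sum are semistable.
\end{proof}

\begin{remark}\label{Rem:sharp}
In each of the following examples, over $\Q$, condition \eqref{Equ:D} fails only for $\fs=0$ and only by one, and the conclusion of Theorem \ref{Thm:orbit} is false. Recall that a plane lattice of covolume $1$ has a non-zero vector $x$ with $\|x\|^2\le2/\sqrt3$.
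\begin{enumerate}[1)]
\item Let $\fh$ be a hyperplane of the space of diagonal matrices which contains $\Id$, and let $D$ be a diagonal matrix outside $\fh$. Every lattice in the orbit of $e^D\Z^r$ has an orthogonal basis whose vectors are not all of the same length. It is not semistable.
\item Let $E$ be the module of symmetric tensors in $(\Z^2)^{\otimes3}$, of rank $4$, and let $\fh=\R\Id\oplus\mathfrak{sl}_2(\R)$. For a norm on $\R^2$ giving $\Z^2$ covolume $1$, the covolume of $E$ is $3$. But $E$ contains a vector $x^{\otimes3}$ with $\|x^{\otimes3}\|^4\le64/27<3$, so it is not semistable.
\item The three sublattices of index $2$ of $\Z^2$ cover $\Z^2$. For a norm giving $\Z^2$ covolume $1$, one of them contains a non-zero vector with $\|x\|^2\le2/\sqrt3<2$ and is not semistable. So the bound in part 4) of Corollary \ref{Cor:cases} is optimal for $r=2$ and $K=\Q$.
\end{enumerate}
\end{remark}

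\end{document}
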